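\documentclass[11pt]{amsart}
\usepackage[margin=1.45in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\newcommand{\K}{\mathsf{K}_{0}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The signature of the Cartan matrix of an algebra with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a congruence modulo $8$ for the Cartan matrix of a split algebra of finite global dimension with an involution, over a field of characteristic different from $2$. If the involution fixes the simple modules, it says that the number of negative eigenvalues of the Cartan matrix is divisible by $4$. In particular, the matrix is positive definite when there are at most four simple modules. The congruence refines the assertion of the Cartan determinant conjecture, and it fails for algebras whose Cartan matrix is merely symmetric. The conjecture itself is not settled here.
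\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of Cartan matrices in finite global dimension goes back to Eilenberg, who showed in \cite{Eilenberg} that their determinant is $1$ or $-1$. The Cartan determinant conjecture predicts that it is always $1$. It was proved by Zacharia in \cite{Zacharia} for global dimension two, by Wilson in \cite{Wilson} for positively graded algebras, by Fuller and Zimmermann-Huisgen in \cite{FZH} for radical cube zero, and by Burgess and Fuller in \cite{BF} for quasi-hereditary algebras. Recently, the representation-finite case was obtained by Enomoto in \cite{Enomoto} and by Chen and Guo in \cite{CG}. We refer to \cite{LSZ} for a geometric counterpart.

Many algebras in representation theory carry an involution that fixes their simple modules, and the homological dimensions of such algebras were studied by Fang, Hu and Koenig in \cite{FHK}. Their Cartan matrices are symmetric, so the conjecture says that the number $\nu$ of negative eigenvalues is even. One may ask for more: is $\nu = 0$? The closest earlier result that we know is that of K\"onig and Xi in \cite{KX}. They proved that a cellular algebra of finite global dimension is quasi-hereditary, and its Cartan matrix is then of the form $DD^{\mathsf{T}}$ with $D$ invertible over $\Z$.

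We show that $\nu$ is always divisible by $4$, for split algebras in characteristic different from $2$. No grading, cellular structure or bound on the global dimension is required. This answers the above question when there are at most four simple modules. Our result is only a partial one: we do not decide the question for five or more simple modules, and we prove nothing about the Cartan determinant conjecture in the absence of an involution.

The proof compares two functors on bimodules with involution. It produces a characteristic vector of the Cartan form whose square is known, and the theorem of van der Blij in \cite{vdB} does the rest. Computing traces on Hochschild (co)homology from a bimodule resolution is an idea that we take from Happel \cite{Happel} and Lunts \cite{Lunts}. The identity that we obtain is a version of the Klein bottle relation for the crosscap element of an unoriented field theory, see \cite{AN}.

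The paper is organized as follows.

Section \ref{section.2} fixes the notation and states the results that we quote.

In Section \ref{section.3}, we introduce the category of bimodules with involution and list its indecomposable projective objects.

Section \ref{section.4} contains the trace formula, Proposition \ref{proposition.trace}. From it, we deduce our main result, Theorem \ref{theorem.main}, which allows the involution to permute the simple modules.

In Section \ref{section.5}, we draw the consequences for involutions that fix the simple modules, and we restate the main result for categories with duality.

Finally, Section \ref{section.6} shows that the involution is needed. There is a symmetric $3 \times 3$ matrix that is the Cartan matrix of an algebra of finite global dimension, but never of one with an involution fixing the simple modules.

\section{Preliminaries}\label{section.2}

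\subsection{Conventions}

We fix a field $k$ of characteristic different from $2$. Algebras, modules and bimodules are finite dimensional over $k$, which acts centrally. Modules are right modules unless we say otherwise, and $\otimes$ stands for $\otimes_{k}$.

The letter $A$ denotes a nonzero algebra with radical $J$. We assume that $A$ is \textit{split}, that is, $A/J$ is a product of matrix algebras over $k$. We choose primitive idempotents $e_{1}, \ldots, e_{n}$ such that the modules $P_{i} = e_{i}A$ represent the indecomposable projective modules, and we let $S_{i}$ be the top of $P_{i}$. The \textit{Cartan matrix} $C = (c_{ij})$ is given by $c_{ij} = \dim e_{i}Ae_{j}$. The Grothendieck group $\K(A)$ of projective modules is free on the classes of the $P_{i}$.

If $V$ is a vector space with a linear map $s$ such that $s^{2} = 1$, we put
\[ \tr V = \dim \ker (s - 1) - \dim \ker (s + 1). \]
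This is an integer, also in positive characteristic.

\begin{lemma}\label{lemma.tr}
Let $V$ and $s$ be as above.
\begin{enumerate}
\item[(a)] $\tr$ is additive on short exact sequences compatible with $s$.
\item[(b)] $\tr V \equiv \dim V \pmod 2$.
\item[(c)] If $V = V' \oplus V''$ and $s$ interchanges $V'$ and $V''$, then $\tr V = 0$.
\item[(d)] If $s$ permutes a basis of $V$, then $\tr V$ is the number of fixed basis vectors. In particular, $\tr (W \otimes W) = \dim W$ for the flip.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2$ is invertible, $V$ is functorially the direct sum of the two eigenspaces, which gives (a) and (b). In (c), the maps $v \mapsto v \pm s(v)$ identify $V'$ with each eigenspace. Item (d) follows from (c).
\end{proof}

\subsection{Involutions}

An \textit{involution} of $A$ is a $k$-linear map $a \mapsto a^{\ast}$ with $(ab)^{\ast} = b^{\ast}a^{\ast}$ and $a^{\ast\ast} = a$. Given one, each module $X$ yields a left module $X^{t}$, with the same elements and with $a \cdot x = xa^{\ast}$. This is an equivalence between right and left modules, and $(eA)^{t} \simeq Ae^{\ast}$ for every idempotent $e$.

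The element $e_{i}^{\ast}$ is a primitive idempotent, so $e_{i}^{\ast}A \simeq P_{\pi(i)}$ for a permutation $\pi$ with $\pi^{2} = 1$. Equivalently, $\Hom_{k}(S_{i}^{t},k) \simeq S_{\pi(i)}$. We call $S_{i}$ \textit{self-dual} if $\pi(i) = i$, and we say that the involution \textit{fixes the simple modules} if $\pi = 1$.

For projective modules $P$ and $Q$, let
\[ \beta(P,Q) = \dim P \otimes_{A} Q^{t}. \]
The flip $x \otimes y \mapsto y \otimes x$ is a well defined isomorphism $P \otimes_{A} Q^{t} \to Q \otimes_{A} P^{t}$. Hence $\beta$ is a symmetric bilinear form on $\K(A)$, which we call the \textit{Cartan form}. Its Gram matrix is given by
\begin{equation}\label{equation.gram}
\beta(P_{i},P_{j}) = \dim e_{i}Ae_{j}^{\ast} = c_{i,\pi(j)}.
\end{equation}

\subsection{Quoted results}

For a bimodule $M$, we write $M_{\natural} = M/[A,M]$. The Hochschild homology $\HH_{i}(A,M)$ is the homology of $R_{\natural}$, where $R$ is a resolution of $M$ by projective bimodules.

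\begin{theorem}\label{theorem.quoted}
If $A$ has finite global dimension, then the following hold:
\begin{enumerate}
\item[(a)] $\det C = \pm 1$.
\item[(b)] $\HH_{i}(A,A) = 0$ for $i \geqslant 1$, and the map $A_{\natural} \to (A/J)_{\natural}$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (a) is \cite[Proposition 21]{Eilenberg}. Item (b) is due to Lenzing \cite{Lenzing} in degree zero and to Keller \cite[Proposition 2.5]{Keller} in general, see also \cite{Han}. The passage from basic algebras to split ones is Morita invariance.
\end{proof}

Let $L$ be a free abelian group of finite rank with a symmetric bilinear form $\beta$ of determinant $\pm 1$. Its \textit{signature} $\sign \beta$ is the number of positive eigenvalues of a Gram matrix minus the number of negative ones. A vector $u \in L$ is \textit{characteristic} if $\beta(u,x) \equiv \beta(x,x) \pmod 2$ for all $x \in L$.

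\begin{theorem}\label{theorem.lattices}
Let $L$ and $\beta$ be as above.
\begin{enumerate}
\item[(a)] If $u$ is characteristic, then $\beta(u,u) \equiv \sign \beta \pmod 8$.
\item[(b)] If $\beta$ is positive definite and $L$ has rank at most $4$, then $L$ has an orthonormal basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (a) is the theorem of van der Blij \cite{vdB}. Both items can be found in \cite[Chapter II]{MH}.
\end{proof}

\section{Bimodules with involution}\label{section.3}

In this section and the next, $A$ has finite global dimension and is equipped with an involution.

A \textit{bimodule with involution} is an $A$-bimodule $M$ with a linear map $s$ such that
\[ s^{2} = 1 \qquad \text{and} \qquad s(amb) = b^{\ast}s(m)a^{\ast} \]
for all $a,b \in A$ and $m \in M$. Together with the bimodule maps that commute with $s$, these form an abelian category $\B$. Its objects have finite length, so the Krull--Schmidt theorem holds in $\B$. The algebra $A$, with $s(a) = a^{\ast}$, belongs to $\B$. We need three further constructions.

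First, if $M \in \B$, then $M^{-}$ denotes the same bimodule with the involution $-s$.

Second, for a module $Y$, let $\mathsf{Q}(Y)$ be the bimodule $Y^{t} \otimes Y$ with $s(y \otimes z) = z \otimes y$.

Third, for a bimodule $N$, let $N^{\dagger}$ be the same vector space with $a \cdot x \cdot b = b^{\ast}xa^{\ast}$. We define $\Ind N = N \oplus N^{\dagger}$, with $s(x,y) = (y,x)$. The functor $\Ind$ is left adjoint to the forgetful functor from $\B$ to bimodules. Note that $(Y^{t} \otimes Z)^{\dagger} \simeq Z^{t} \otimes Y$, and that $s$ is an isomorphism of bimodules $M \to M^{\dagger}$ for every $M \in \B$. For such an $M$, the map $(x,y) \mapsto (x + s(y), x - s(y))$ is an isomorphism
\begin{equation}\label{equation.split}
\Ind M \simeq M \oplus M^{-}
\end{equation}
in $\B$, because $2$ is invertible.

\begin{lemma}\label{lemma.projective}
An object of $\B$ is projective if and only if it is projective as a bimodule. Every object of $\B$ has a finite projective resolution in $\B$.
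\end{lemma}

\begin{proof}
The forgetful functor is exact, so $\Ind$ preserves projectives. If $M \in \B$ is projective as a bimodule, it is therefore projective in $\B$, by \eqref{equation.split}. Next, a surjection $F \to M$ from a projective bimodule induces a surjection $\Ind F \to M$ in $\B$. Thus $\B$ has enough projectives, and each of them is a direct summand of some $\Ind F$. As $F^{\dagger}$ is a projective bimodule, the first assertion follows.

Since $A$ is split, the simple bimodules are the $S_{i}^{t} \otimes S_{j}$. Tensoring finite projective resolutions of the two factors shows that they have finite projective dimension. Hence so does every bimodule. Consequently, in a projective resolution of $M$ in $\B$, some syzygy is projective as a bimodule, and so it is projective in $\B$.
\end{proof}

\begin{proposition}\label{proposition.list}
Every projective object of $\B$ is a direct sum of objects of the forms $\mathsf{Q}(P_{i})$, $\mathsf{Q}(P_{i})^{-}$ and $\Ind (P_{i}^{t} \otimes P_{j})$ with $i \neq j$.
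\end{proposition}

\begin{proof}
Since $A$ is split, the $P_{i}^{t} \otimes P_{j}$ are the indecomposable projective bimodules, and they are pairwise nonisomorphic. By the proof of Lemma \ref{lemma.projective}, a projective object of $\B$ is a direct summand of a direct sum of objects $\Ind (P_{i}^{t} \otimes P_{j})$. So it suffices to decompose these into indecomposables.

If $i = j$, then \eqref{equation.split} gives $\mathsf{Q}(P_{i}) \oplus \mathsf{Q}(P_{i})^{-}$, and both summands are indecomposable even as bimodules. Suppose that $i \neq j$. A proper nonzero direct summand $M$ of $\Ind (P_{i}^{t} \otimes P_{j})$ in $\B$ would be isomorphic, as a bimodule, to $P_{i}^{t} \otimes P_{j}$ or to $P_{j}^{t} \otimes P_{i}$. Then $M^{\dagger}$ would be isomorphic to the other one, contradicting $M \simeq M^{\dagger}$. Hence $\Ind (P_{i}^{t} \otimes P_{j})$ is indecomposable.
\end{proof}

\section{The trace formula}\label{section.4}

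We attach two invariants to an object $M$ of $\B$.

For a projective module $P$, the space $P \otimes_{A} M \otimes_{A} P^{t}$ carries the involution
\[ x \otimes m \otimes y \mapsto y \otimes s(m) \otimes x. \]
Let $t_{M}(P)$ be its trace. If $P = P' \oplus P''$, then the involution interchanges the two mixed terms, so $t_{M}(P) = t_{M}(P') + t_{M}(P'')$ by Lemma \ref{lemma.tr}. We thus obtain a homomorphism
\[ t_{M} : \K(A) \to \Z. \]
The functor $P \otimes_{A} - \otimes_{A} P^{t}$ is exact, so $t_{M}$ is additive on short exact sequences in $\B$.

Next, the equality $s(am - ma) = s(m)a^{\ast} - a^{\ast}s(m)$ shows that $s$ acts on $M_{\natural}$. Let $R$ be a finite projective resolution of $M$ in $\B$. By Lemma \ref{lemma.projective}, the homology of $R_{\natural}$ is $\HH_{\ast}(A,M)$. It inherits an involution, which does not depend on $R$ by the comparison theorem, and which is the given one on $\HH_{0}(A,M) = M_{\natural}$. We put
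\begin{equation}\label{equation.h}
h(M) = \sum_{i \geqslant 0} (-1)^{i} \tr \HH_{i}(A,M) = \sum_{i \geqslant 0} (-1)^{i} \tr (R_{i})_{\natural}.
\end{equation}

The homomorphism $w = t_{A}$ plays a special role. Its value at $P$ is the trace of the flip on $P \otimes_{A} P^{t}$. By \eqref{equation.gram} and Theorem \ref{theorem.quoted}, the form $\beta$ has determinant $\pm 1$. Hence there is a unique $u \in \K(A)$ such that
\[ \beta(u,x) = w(x) \quad \text{for all } x \in \K(A). \]

\begin{lemma}\label{lemma.characteristic}
The vector $u$ is characteristic.
\end{lemma}

\begin{proof}
Lemma \ref{lemma.tr} gives $w(P) \equiv \beta(P,P) \pmod 2$ for every projective module $P$. Both $x \mapsto w(x)$ and $x \mapsto \beta(x,x)$ are additive modulo $2$, so the congruence holds on all of $\K(A)$.
\end{proof}

It turns out that $u$ converts the first invariant into the second.

\begin{proposition}\label{proposition.trace}
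For every $M \in \B$, we have $h(M) = t_{M}(u)$.
\end{proposition}

\begin{proof}
If $R$ is a finite projective resolution of $M$, then $t_{M} = \sum (-1)^{i} t_{R_{i}}$. In view of \eqref{equation.h}, we may assume that $M$ is projective, so that $h(M) = \tr M_{\natural}$. Both sides are additive on direct sums and change sign when $M$ is replaced by $M^{-}$. By Proposition \ref{proposition.list}, only two cases remain.

Suppose that $M = \Ind N$. Then $M_{\natural}$ and $P \otimes_{A} M \otimes_{A} P^{t}$ are each the direct sum of a term coming from $N$ and a term coming from $N^{\dagger}$, and the involution interchanges them. So $h(M) = 0$ and $t_{M} = 0$.

Suppose that $M = \mathsf{Q}(Y)$ with $Y$ projective. The map $y \otimes z \mapsto z \otimes y$ induces an isomorphism $M_{\natural} \simeq Y \otimes_{A} Y^{t}$, under which $s$ becomes the flip. Hence $h(M) = w(Y)$. Now let $P$ be projective, and write $W = P \otimes_{A} Y^{t}$. There is an isomorphism
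\[ P \otimes_{A} (Y^{t} \otimes Y) \otimes_{A} P^{t} \to W \otimes W, \qquad p \otimes y \otimes z \otimes q \mapsto (p \otimes y) \otimes (q \otimes z). \]
The involution on the left sends $p \otimes y \otimes z \otimes q$ to $q \otimes z \otimes y \otimes p$, so it corresponds to the flip of $W \otimes W$. By Lemma \ref{lemma.tr}, $t_{M}(P) = \dim W = \beta(P,Y)$. Therefore,
\[ t_{M}(u) = \beta(u,Y) = w(Y) = h(M). \qedhere \]
\end{proof}

\begin{corollary}\label{corollary.square}
The integer $\beta(u,u)$ is the number of self-dual simple modules.
\end{corollary}

\begin{proof}
Taking $M = A$ in Proposition \ref{proposition.trace} gives $\beta(u,u) = w(u) = h(A)$. By Theorem \ref{theorem.quoted}, $h(A) = \tr (A/J)_{\natural}$. The classes of $e_{1}, \ldots, e_{n}$ form a basis of $(A/J)_{\natural}$, and conjugate idempotents have the same class. Thus the involution permutes this basis by $\pi$, and Lemma \ref{lemma.tr} applies.
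\end{proof}

These facts combine into our main result.

\begin{theorem}\label{theorem.main}
Let $A$ be a split algebra of finite global dimension with an involution, over a field of characteristic different from $2$. Suppose that $A$ has $n = f + 2g$ simple modules, of which exactly $f$ are self-dual. Then
\[ \sign \beta \equiv f \pmod 8. \]
Equivalently, the number $\nu$ of negative eigenvalues of the symmetric matrix $(c_{i,\pi(j)})$ satisfies $\nu \equiv g \pmod 4$.
\end{theorem}

\begin{proof}
The first congruence follows from Lemma \ref{lemma.characteristic}, Corollary \ref{corollary.square} and Theorem \ref{theorem.lattices}. It is equivalent to the second because $\sign \beta = n - 2\nu$.
\end{proof}

Observe that the matrix $(c_{i,\pi(j)})$ has determinant $(-1)^{\nu} = (-1)^{g} \det C$. So the equality $\det C = 1$ is the reduction modulo $2$ of the congruence $\nu \equiv g \pmod 4$.

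\section{Some consequences}\label{section.5}

\subsection{Involutions that fix the simple modules}

In this case, the Gram matrix of $\beta$ is the Cartan matrix itself.

\begin{corollary}\label{corollary.fixed}
Assume that $A$ has finite global dimension and an involution that fixes the simple modules.
\begin{enumerate}
\item[(a)] The number of negative eigenvalues of $C$ is divisible by $4$.
\item[(b)] If $n \leqslant 4$, then $C$ is positive definite. Moreover, $C = DD^{\mathsf{T}}$ for some $D \in \mathrm{GL}_{n}(\Z)$ whose $i$th row has sum $w(P_{i})$, for every $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (a) is the case $g = 0$ of Theorem \ref{theorem.main}. Since $c_{11} > 0$, the matrix $C$ has at most $n - 1$ negative eigenvalues, so it has none if $n \leqslant 4$. In that case, Theorem \ref{theorem.lattices} provides an orthonormal basis $\delta_{1}, \ldots, \delta_{n}$ of $\K(A)$.

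The coordinates of $u$ in this basis are odd, by Lemma \ref{lemma.characteristic}, and their squares add up to $n$, by Corollary \ref{corollary.square}. So they are all $\pm 1$. After changing signs, we have $u = \delta_{1} + \cdots + \delta_{n}$. Write $P_{i} = \sum_{j} d_{ij}\delta_{j}$ and $D = (d_{ij})$. Then $C = DD^{\mathsf{T}}$ and $w(P_{i}) = \beta(u,P_{i}) = \sum_{j} d_{ij}$.
\end{proof}

\subsection{Categories with duality}

Let $\C$ be an additive and idempotent complete $k$-linear category with finite dimensional morphism spaces. A \textit{duality} on $\C$ is a contravariant $k$-linear endofunctor $(-)^{\vee}$ with a natural isomorphism $\eta_{X} : X \to X^{\vee\vee}$ such that $(\eta_{X})^{\vee}\eta_{X^{\vee}} = 1$.

\begin{corollary}\label{corollary.category}
Assume that $k$ is algebraically closed, and that $\C$ has a duality and finitely many indecomposable objects $X_{1}, \ldots, X_{n}$, up to isomorphism. If $\End(X_{1} \oplus \cdots \oplus X_{n})$ has finite global dimension, then the matrix $(\dim \C(X_{j}^{\vee},X_{i}))$ is symmetric, and its signature is congruent modulo $8$ to the number of $i$ with $X_{i}^{\vee} \simeq X_{i}$.
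\end{corollary}

\begin{proof}
Let $X = X_{1} \oplus \cdots \oplus X_{n}$ and $H = X \oplus X^{\vee}$. The morphisms $\eta_{X}$ and $1_{X^{\vee}}$ define an isomorphism $\varphi : H \to H^{\vee}$ with $\varphi^{\vee}\eta_{H} = \varphi$. Hence $a^{\ast} = \varphi^{-1}a^{\vee}\varphi$ is an involution of $A = \End(H)$. This algebra is Morita equivalent to $\End(X)$, so it has finite global dimension.

Choose $e_{i} \in A$ with image isomorphic to $X_{i}$. Then $e_{i}^{\ast}$ has image isomorphic to $X_{i}^{\vee}$, and $e_{i}Ae_{j}^{\ast} \simeq \C(X_{j}^{\vee},X_{i})$. Now apply \eqref{equation.gram} and Theorem \ref{theorem.main}.
\end{proof}

For instance, Corollary \ref{corollary.category} applies to the direct sums of summands of a self-dual representation of a finite group, whenever its endomorphism algebra has finite global dimension.

\section{The role of the involution}\label{section.6}

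One might suspect that Corollary \ref{corollary.fixed} depends only on the symmetry of $C$. We show that this is not so, by means of a simple trivial extension.

\begin{lemma}\label{lemma.column}
Let $A$ be basic and of finite global dimension, and let $i \neq j$. The matrix obtained from $C$ by adding the $i$th column to the $j$th column is the Cartan matrix of a basic split algebra of finite global dimension.
\end{lemma}

\begin{proof}
Consider the bimodule $M = Ae_{i} \otimes S_{j}$, and let $A' = A \oplus M$ be the trivial extension, in which $M^{2} = 0$. It is basic and split, with the same simple modules as $A$. Since $\dim e_{p}Me_{q}$ is $c_{pi}$ for $q = j$ and is zero otherwise, $A'$ has the required Cartan matrix.

As a left $A$-module, $A'$ is projective. Hence $X \otimes_{A} A'$ has finite projective dimension over $A'$ for every $A$-module $X$. Furthermore, there is an exact sequence of $A'$-modules
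\[ 0 \to Xe_{i} \otimes S_{j} \to X \otimes_{A} A' \to X \to 0. \]
For $X = S_{j}$, the first term vanishes, so $S_{j}$ has finite projective dimension over $A'$. The same sequence then shows that every simple module does.
\end{proof}

\begin{proposition}\label{proposition.example}
The symmetric matrix
\[ \begin{pmatrix} 3 & 5 & 4 \\ 5 & 7 & 5 \\ 4 & 5 & 3 \end{pmatrix} \]
is the Cartan matrix of a split algebra of finite global dimension. No such algebra has an involution that fixes the simple modules.
\end{proposition}

\begin{proof}
Subtract the $i$th column from the $j$th column for
\[ (j,i) = (2,3),\ (1,2),\ (3,1), \quad (1,2),\ (3,1),\ (2,3), \quad (3,1),\ (2,3),\ (1,2), \]
in this order. After three, six and nine steps, the matrix becomes
\[ \begin{pmatrix} 2 & 1 & 2 \\ 3 & 2 & 2 \\ 2 & 2 & 1 \end{pmatrix}, \qquad
\begin{pmatrix} 1 & 0 & 1 \\ 1 & 1 & 1 \\ 0 & 1 & 1 \end{pmatrix}, \qquad
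\begin{pmatrix} 1 & 0 & 0 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}, \]
respectively. Starting from $k \times k \times k$ and undoing these steps by Lemma \ref{lemma.column}, we obtain the desired algebra. The upper left $2 \times 2$ minor of the given matrix is $-4$, so the matrix is not positive definite. The last assertion follows from Corollary \ref{corollary.fixed}.
\end{proof}

Finite global dimension is needed as well. The matrix of Proposition \ref{proposition.example} is also the Cartan matrix of an algebra with radical square zero, and reversing the arrows of its quiver gives an involution that fixes the simple modules.

\end{document}
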